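\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Schubert Multiplicities by Projection]{Multiplicities on
  Grassmannian Schubert Varieties by Projection from a Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary: 14M15. Secondary: 13H15.}

\keywords{Schubert varieties, multiplicities, central projection,
  Pascal's rule.}

\begin{abstract}
  We derive the Rosenthal--Zelevinsky formula for multiplicities on
  Schubert varieties from Pascal's rule and projection from a point.
\end{abstract}

\maketitle

\section{Main result}

When a projective variety is projected birationally from one of its
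points, its degree drops by the \emph{multiplicity} of that point.
In this note we use this classical fact to give a short proof of the
determinantal formula of Rosenthal and Zelevinsky~\cite{RZ} for
multiplicities on Schubert varieties in Grassmannians.  The original
proof takes as known a recurrence from~\cite{Ro,LW}, and solves it by
means of a partial difference equation and an analysis of five cases.
Later approaches to these multiplicities go through Gr\"obner
degenerations and lattice paths or tableaux~\cite{KR,Kr,LY}, or
through equivariant cohomology and factorial Schur
functions~\cite{IN}.  None of these tools is needed here.  Our
argument is closest to work of Knutson~\cite{Kn} and Balan~\cite{Ba};
see Remarks~\ref{rem-rec} and~\ref{rem-proj}.

Let $K$ be an algebraically closed field of any characteristic, and
let $1\le d\le n$.  Given a complete flag $V_1\subset\cdots\subset
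V_n=V$ of vector spaces over $K$, choose a basis $e_1,\ldots,e_n$
with $V_a=\langle e_1,\ldots,e_a\rangle$.  Write $I_{d,n}$ for the
set of $d$-element subsets $\bi=\{i_1<\cdots<i_d\}$ of
$\{1,\ldots,n\}$, and write $\bj\le\bi$ if $j_q\le i_q$ for all $q$.
The Schubert variety of $\bi$ is
$$
X_\bi:=\{W\in Gr_d(V)\mid \dim(W\cap V_{i_q})\ge q
\text{ for all } q\}.
$$
The Schubert cell $X_\bj^0$ is the orbit of $W_\bj:=\langle
e_{j_1},\ldots,e_{j_d}\rangle$ under the group of invertible upper
triangular matrices.  We assume only the first facts about these
objects: $X_\bi$ is irreducible of dimension $\sum_q(i_q-q)$, and it
is the union of the cells $X_\bj^0$ with $\bj\le\bi$.

Let $\mult_w X$ be the Hilbert--Samuel multiplicity of a variety $X$
at a point $w$, taken to be $0$ if $w\notin X$.  Since upper
triangular matrices preserve $X_\bi$, the number $M_\bj(\bi):=\mult_w
X_\bi$ is the same for all $w\in X_\bj^0$.

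\begin{theorem}[Rosenthal--Zelevinsky]
\label{main}
Let $\bi,\bj\in I_{d,n}$, and let $s_q$ be the number of elements of
$\bj$ greater than $i_q$.  Then
\begin{equation}
\label{formula}
M_\bj(\bi)=(-1)^{s_1+\cdots+s_d}
\det\left[\binom{i_q}{p-1-s_q}\right]_{1\le p,q\le d},
\end{equation}
where binomial coefficients with negative lower index are zero.
\end{theorem}

We do not require $\bj\le\bi$, as this makes the induction easier.
The proof occupies the next section, and the following example shows
its one geometric step.

\begin{ex}
Take $n=4$, $\bi=\{2,4\}$ and $\bj=\{1,2\}$.  Near $W_\bj$, the
variety $X_\bi$ is the cone of singular $2\times2$ matrices, that is,
the cone over a smooth quadric surface.  Projection from a point of
the quadric maps it birationally onto a plane, so its degree is
$1+1$.  On the right side of~\eqref{formula}, this splitting is
Pascal's rule applied to the first column:
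$$
\det\begin{bmatrix}1&1\\2&4\end{bmatrix}=
\det\begin{bmatrix}0&1\\-1&4\end{bmatrix}+
\det\begin{bmatrix}1&1\\3&4\end{bmatrix}.
$$
\end{ex}

\section{Proof of Theorem \ref{main}}

Suppose that $a<n$ satisfies $a\in\bj$ and $a+1\notin\bj$.  A prime
on an index set will mean that $a$ has been replaced by $a+1$.  We
shall prove that, for every $\bi\in I_{d,n}$,
\begin{equation}
\label{rec}
M_\bj(\bi)=
\begin{cases}
M_{\bj'}(\bi)+M_{\bj'}(\bi')
  &\text{if $a\in\bi$ and $a+1\notin\bi$},\\
M_{\bj'}(\bi)&\text{otherwise}.
\end{cases}
\end{equation}

Let us first deduce the theorem from~\eqref{rec}, by descending
induction on $j_1+\cdots+j_d$.  Denote the right side
of~\eqref{formula} by $D_\bj(\bi)$.  It is the determinant whose
$q$th column lists the coefficients of $1,x,\ldots,x^{d-1}$ in
$$
(-x)^{s_q}(1+x)^{i_q}.
$$

The induction starts at $\bj=\{n-d+1,\ldots,n\}$, the only set for
which there is no $a$ as above.  If $\bi\ne\bj$, then $W_\bj\notin
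X_\bi$ and $s_1=d$, so both sides of~\eqref{formula} vanish.  If
$\bi=\bj$, then $X_\bi=Gr_d(V)$ is smooth, and the $q$th column
begins with $d-q$ zeros followed by $(-1)^{d-q}$, so both sides
equal~$1$.

For the inductive step, it suffices to check that $D$
satisfies~\eqref{rec}.  Passing from $\bj$ to $\bj'$ raises $s_q$ by
one if $i_q=a$, and leaves $s_q$ unchanged otherwise.  So
$D_\bj(\bi)=D_{\bj'}(\bi)$ if $a\notin\bi$.  If $a=i_q$, split the
$q$th column by Pascal's rule:
$$
(-x)^{s_q}(1+x)^a=(-x)^{s_q+1}(1+x)^a+(-x)^{s_q}(1+x)^{a+1}.
$$
The first summand contributes $D_{\bj'}(\bi)$.  Each of $\bj$ and
$\bj'$ has exactly $s_q$ elements greater than $a+1$.  Hence the
second summand contributes $D_{\bj'}(\bi')$ if $a+1\notin\bi$; if
$a+1\in\bi$, it repeats column $q+1$ and contributes $0$.

It remains to prove~\eqref{rec}.  We need the fact quoted at the
beginning of this note, in a form adapted to cones.  It can be found
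in~\cite[Theorem~5.11]{Mu} over $\mathbb{C}$, and we recall the usual
proof by blowing up, which works in every characteristic.

\begin{lem}
\label{proj}
Let $C$ and $C'$ be irreducible closed cones with vertex $0$ in a
vector space $U$, and let $0\ne z\in U$.  If $(c,t)\mapsto c+tz$ is a
birational morphism $C\times K\to C'$, then
$$
\mult_0C=\mult_zC+\mult_0C'.
$$
\end{lem}

\begin{proof}
For $C=\{0\}$ this reads $1=0+1$, so let $m:=\dim C\ge1$.  Let
$Y=\PP(C\times K)$ be the projective closure of $C$.  As $C$ and $C'$
are cones, $\deg Y=\mult_0C$ and $\deg\PP(C')=\mult_0C'$.  The
projection $[c:t]\mapsto[c-tz]$ from the point $z=[z:1]$ maps $Y$
birationally onto $\PP(C')$, by hypothesis.

On the blow-up of $Y$ at $z$, let $H$ be the pullback of the
hyperplane class and $E$ the exceptional divisor (zero if $z\notin
Y$).  There the projection becomes a morphism, under which the
hyperplane class pulls back to $H-E$.  We have $H\cdot E=0$, since a
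general hyperplane misses $z$.  We also have
$E\cdot(-E)^{m-1}=\mult_zC$, since $E$ is the projectivized tangent
cone at $z$ and $-E$ restricts to its hyperplane class
(see~\cite[\S4.3]{Fu}).  Therefore
\[
\deg\PP(C')=(H-E)^m=H^m+(-E)^m=\deg Y-\mult_zC. \qedhere
\]
\end{proof}

For $t\in K$, let $g_t\in GL(V)$ send $e_a$ to $e_a+te_{a+1}$ and fix
the other basis vectors.  Then $g_t$ preserves every $V_b$ with $b\ne
a$, and the point $z:=g_1W_\bj$ lies in the cell $X_{\bj'}^0$.

\smallskip
\noindent{\bf Case 1:} $a\notin\bi$ or $a+1\in\bi$.  Here $X_\bi$ can
be defined without using $V_a$: if $i_q=a$ and $i_{q+1}=a+1$, then
$\dim(W\cap V_a)\ge q$ already follows from $\dim(W\cap V_{a+1})\ge
q+1$.  So every $g_t$ preserves $X_\bi$, and
$M_\bj(\bi)=\mult_zX_\bi=M_{\bj'}(\bi)$.

\smallskip
\noindent{\bf Case 2:} $a\in\bi$ and $a+1\notin\bi$.  The variety
$X_{\bi'}$ contains $X_\bi$, and by Case~1 it is preserved by every
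$g_t$.  This gives a morphism
$$
\varphi:X_\bi\times K\to X_{\bi'},\qquad (W,t)\mapsto g_tW,
$$
between irreducible varieties of equal dimension.  In Pl\"ucker
coordinates, $g_t$ leaves $\pi_\bi$ unchanged and replaces
$\pi_{\bi'}$ by $\pi_{\bi'}+t\pi_\bi$.  On the dense cell $X_\bi^0$
we have $\pi_\bi\ne0$ and $\pi_{\bi'}=0$, by triangularity.  So a
pair $(W,t)\in X_\bi^0\times K$ is recovered from its image $W'$ by
the rational formulas
$$
t=\pi_{\bi'}(W')/\pi_\bi(W'),\qquad W=g_{-t}W'.
$$
Hence $\varphi$ is birational.

Let $U\subset Gr_d(V)$ be the open set of graphs of linear maps
$W_\bj\to\langle e_b\mid b\notin\bj\rangle$.  It is a vector space
with origin $W_\bj$.  Its dilations are induced by diagonal matrices,
so $C:=X_\bi\cap U$ and $C':=X_{\bi'}\cap U$ are closed cones, each
irreducible or empty.  Since $a\in\bj$ and $a+1\notin\bj$, the point
$z$ is the graph of the map that sends $e_a$ to $e_{a+1}$ and the
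other basis vectors of $W_\bj$ to $0$, and $g_t$ acts on $U$ as
translation by $tz$.  Thus $\varphi^{-1}(C')=C\times K$, and on this
open set $\varphi(c,t)=c+tz$.

If $C$ is empty, then so is $C'$, because $\varphi$ is dominant.  If
not, Lemma~\ref{proj} applies.  Either way,
$$
M_\bj(\bi)=\mult_0C=\mult_zC+\mult_0C'=M_{\bj'}(\bi)+M_\bj(\bi').
$$
Finally, $M_\bj(\bi')=M_{\bj'}(\bi')$ by Case~1.  This
proves~\eqref{rec}, and with it Theorem~\ref{main}. \qed

\begin{rem}
\label{rem-rec}
No novelty is claimed for the identity~\eqref{rec} itself.  It is a
specialization of a recursion of Kostant and Kumar~\cite{KK} for
equivariant Schubert classes, through the link with multiplicities
explained in~\cite[\S9]{IN}.  Knutson~\cite[Theorem~2]{Kn} realized a
recursion of this kind by geometric vertex decompositions~\cite{KMY}
of Schubert patches.  The plan of moving the point by one simple
reflection, and asking whether the Schubert variety is invariant, is
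already there.  The deep part of his argument is the reducedness of a
flat limit.  Our contribution is to observe that for multiplicities
one projection takes the place of the degeneration, so that no
question of reducedness arises, and that the resulting identity is a
single column operation on~\eqref{formula}.
\end{rem}

\begin{rem}
\label{rem-proj}
Balan~\cite{Ba} used central projection, and its relation to
translations of the chart $U$, to express multiplicities on
cominuscule Richardson varieties through those on Schubert varieties,
which he takes as known.  Passing to the projective closure of $C$ in
Lemma~\ref{proj} follows his treatment.
\end{rem}

\begin{rem}
The recurrence used in~\cite{RZ} keeps the point fixed, sums over the
Schubert divisors of $X_\bi$ through it, and then divides by an
integer.  Recurrence~\eqref{rec} has neither signs nor denominators,
so iterating it writes the determinant as a sum of zeros and ones.
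An interpretation of the determinant as a count was requested
in~\cite[Remark~5]{RZ} and given by Krattenthaler~\cite{Kr}.
\end{rem}

\end{document}
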